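# A short proof of Drinfeld's formula for the ribbon element of a coadjoint orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected unipotent group of nilpotence class less than $p$ in characteristic $p$. Each coadjoint orbit gives a modular category, whose twist is a central element of the group algebra of a finite group. Drinfeld conjectured that this element is a normalized Gaussian, and Datta proved this for orbits of even dimension. We give a short proof for orbits of any dimension. A translation symmetry determines the element up to a scalar, and the unit object determines the scalar.

## 1. Known results and what is new

Boyarchenko and Drinfeld attach a modular category $\mathcal M_e$ to each minimal idempotent $e\in D_G(G)$ [BD2]. When the orbit method applies, $e$ corresponds to a coadjoint orbit $\Omega=G\chi$, and $\mathcal M_e\simeq\operatorname{Rep}\Gamma$ with $\Gamma=\pi_0(G_\chi)$ [BD1]. In 2006 Drinfeld conjectured a formula for the twist in terms of a quadratic form on the Lie ring of $\Gamma$.

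The only earlier proof I know is Datta's [Da, Theorem 1], which assumes that $\dim\Omega$ is even. Datta first expresses the twist as an operator on a cohomology group. He then constructs a chain of quasi-polarizations, reduces the cohomology along that chain, and obtains a Lagrangian ideal. In a basis adapted to this ideal he computes the actions of $\Gamma$ and of the twist, and he finishes by evaluating a Gauss sum [Da, §§4–5].

In related work, Deshpande determined $\mathcal M_e$ for Heisenberg idempotents on connected groups [De1] and characterized the modular categories that arise from unipotent groups [De2].

**What is new** is the proof in §§4–5 below, which replaces all of [Da, §§4–5]. It uses no polarizations, isotropic subgroups or evaluations of Gauss sums, and the parity of $\dim\Omega$ plays no role. (The odd case could also be deduced from the even case for $G\times G$, so the contribution is mainly the argument.)

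The cohomological model in §3 is a variant of Datta's, and the operator $\Phi_g$ in §2 also appears in his paper. We prove what we need about both and use no result of [Da]. Lemma 1 is the homotopy argument of Deligne and Lusztig [DL, §6]. A related symmetry, for bimultiplicative local systems, is studied by Arote and Deshpande [AD].

## 2. Setting and statement

Let $k$ be algebraically closed of characteristic $p$, and put $\Lambda=\overline{\mathbb Q}_\ell$ with $\ell\ne p$. We work with perfections of $k$-varieties, and a *finite* morphism means the perfection of a finite morphism. Perfection does not change étale cohomology. We omit Tate twists.

Let $G$ be a connected unipotent group of dimension $d$ and nilpotence class less than $p$. The Lazard correspondence identifies $G$, as a scheme, with a Lie ring scheme $\mathfrak g$. The product $xy$ is given in terms of $x+y$ and $[x,y]$ by the Campbell–Hausdorff formula. The identity is $0$, the inverse of $x$ is $-x$, and $gxg^{-1}=e^{\operatorname{ad}g}x$.

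### The Fourier transform

Let $\mathfrak g^*$ be the Serre dual of $\mathfrak g$. Fix an embedding $\psi:\mathbb Q_p/\mathbb Z_p\hookrightarrow\Lambda^\times$, and let $\mathcal E$ be the resulting rank one Fourier kernel on $\mathfrak g\times\mathfrak g^*$. We denote its pullbacks by expressions such as $\mathcal E(x,\xi)$. We use the following standard facts [Sa; BD1, appendices].

* The local system $\mathcal E$ is bimultiplicative and $G$-equivariant, so $\mathcal E(x,\xi)\cong\mathcal E(gxg^{-1},g\xi)$. It is canonically trivial along $x=0$, compatibly with these structures.
* If $\xi=0$, then $\mathcal E(\cdot,\xi)$ is constant. Otherwise $R\Gamma_c(\mathfrak g,\mathcal E(\cdot,\xi))=0$.
* The functor $\mathcal F(M)=\mathrm{pr}_{2!}(\mathrm{pr}_1^*M\otimes\mathcal E)$ is an equivalence $D_G(\mathfrak g)\to D_G(\mathfrak g^*)$, with
$$\mathcal F^{-1}(N)=(-1)^*\mathrm{pr}_{1!}(\mathrm{pr}_2^*N\otimes\mathcal E)[2d].$$

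### The ribbon element

Fix $\chi\in\mathfrak g^*$. Its orbit $\Omega$ is closed, since $G$ is unipotent. Put
$$C=G_\chi,\qquad H=C^\circ,\qquad \Gamma=C/H.$$
We write $1$ for the identity of $\Gamma$.

The idempotent attached to $\Omega$ is $e=\mathcal F^{-1}(\Lambda_\Omega)$, and $\mathcal F$ identifies $eD_G(G)$ with $D_G(\Omega)$ [BD1, §5]. By definition, $\mathcal M_e$ is the shift of the perverse heart of $eD_G(G)$ that contains $e$. Since $\mathcal F[d]$ preserves perversity, $\mathcal M_e$ corresponds to the equivariant local systems on $\Omega$. Thus $M\mapsto\mathcal F(M)_\chi$ is an equivalence $\mathcal M_e\simeq\operatorname{Rep}\Gamma$.

The twist $\theta_M$ is the restriction of the equivariant structure $M_x\to M_{gxg^{-1}}$ to the diagonal $g=x$. It is an automorphism of the identity functor. On $\operatorname{Rep}\Gamma$ it is therefore multiplication by a central element
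$$z=\sum_{a\in\Gamma}z_a\,a\in\Lambda[\Gamma].$$

### The quadratic form

Put $L(g,v)=\mathcal E([g,v],\chi)$. This is the local system of the skew-symmetric biextension obtained by pulling back $\chi$ along the bracket. The operator
$$\Phi_g=\sum_{m=0}^{p-2}\frac{(-\operatorname{ad}g)^m}{(m+1)!}$$
is a unipotent additive automorphism of $\mathfrak g$. It satisfies $\Phi_g(g)=g$ and $x-g^{-1}xg=[g,\Phi_gx]$. Hence
$$\mathcal E(x,g\chi-\chi)\cong\mathcal E(g^{-1}xg-x,\chi)=L(g,-\Phi_gx),\tag{1}$$
compatibly with the trivializations at $x=0$.

By (1), $L(g,\cdot)$ is constant exactly when $g\in C$. So $C$ is the kernel of the biextension. In particular $C$ is an additive subgroup, and $\Gamma=\pi_0(C)$ inherits an addition.

For $c\in C$, let $\mu_c$ be the section of $L(c,\cdot)$ with $\mu_c(0)=1$. Define
$$q(c)=\mu_c(c)\in L(c,c)=\mathcal E(0,\chi)=\Lambda.$$
We have $\mu_c(v+w)=\mu_c(v)\mu_c(w)$, because these sections agree at the origin and $\mathfrak g\times\mathfrak g$ is connected. Therefore
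$$\mu_c(-c)=q(c)^{-1}.\tag{2}$$

As for any skew-symmetric biextension, $q$ descends to a nondegenerate quadratic form on $(\Gamma,+)$ [B, Proposition A.19 and Lemma A.26]. That is, $q(-a)=q(a)$, and
$$B(a,b)=\frac{q(a+b)}{q(a)q(b)}$$
is a perfect bimultiplicative pairing. Our $q$ is the form denoted $\widetilde q$ in [Da, §3.3].

Drinfeld's element $\widehat q=\sum_a\widehat q_a\,a$ is the inverse Fourier transform of $q$ on the self-dual group $(\Gamma,+)$. It is characterized by
$$\sum_{a\in\Gamma}\widehat q_a\,B(a,b)^{-1}=q(b)\qquad\text{for all }b\in\Gamma.\tag{3}$$

**Theorem.** *For every coadjoint orbit $\Omega$,*
$$z=\widehat q=\frac{\sum_{b\in\Gamma}q(b)}{|\Gamma|}\sum_{a\in\Gamma}q(a)^{-1}a.$$

## 3. The coefficients of $z$

Fix a generator $\omega$ of the line $H^{2d}_c(G,\Lambda)$. If a rank one local system $K$ on $G$ has a nonzero global section $\beta$, then $\beta\omega$ generates $H_c^{2d}(G,K)$.

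**Lemma 1 (homotopy invariance).** *Let $W$ be a rank one local system on a variety $X$, and let $S$ be connected. Let $J:S\times G\to X$ be a morphism such that $(t,g)\mapsto(t,J_t(g))$ is finite, and let $\beta$ be a nonzero section of $J^*W$. For $v\in H^{2d}_c(X,W)$, the scalar $m$ defined by $J_t^*v=m\,\beta_t\,\omega$ does not depend on $t\in S(k)$.*

*Proof.* Pull back along the finite map $S\times G\to S\times X$, use $\beta$ to trivialize $J^*W$, and take the $2d$-th direct images with compact support on $S$. By base change, this gives a morphism between the constant sheaves on $S$ with fibres $H_c^{2d}(X,W)$ and $H_c^{2d}(G,\Lambda)$. Its stalk at $t$ is $\beta_t^{-1}J_t^*$. A morphism of constant sheaves on a connected scheme is constant. ∎

Taking $S=X=G$ and $W=\Lambda$ shows that additive translations, right multiplications and conjugations all fix $\omega$.

Now let $\pi:G\to Y=G/H$ be the projection. The group $\Gamma$ acts on $Y$ on the right. The map $u:Y\to\Omega$, $y\mapsto y\chi$, is a $\Gamma$-covering whose fibre over $\chi$ is $\Gamma\subset Y$. Put
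$$X=G\times Y,\qquad W(x,y)=\mathcal E(x,y\chi-\chi),\qquad V=H_c^{2d}(X,W).$$

For $a\in\Gamma$, the local system $W$ is constant on $X_a=G\times\{a\}$. Let $\lambda_a$ be its section there with value $1$ at $x=0$. On every other fibre of $X\to Y$, the compactly supported cohomology of $W$ vanishes. So restriction is an isomorphism
$$V\xrightarrow{\ \sim\ }\bigoplus_{a\in\Gamma}H^{2d}_c(X_a,W).$$
Let $v_a\in V$ be the class that restricts to $\lambda_a\omega$ on $X_a$ and to zero on $X_b$ for $b\neq a$.

Finally, consider the closed embedding
$$j:G\to X,\qquad j(g)=(g,\pi(g)).$$
By (1), $(j^*W)(g)\cong L(g,-g)=\Lambda$. Thus $j^*W$ is constant. Let $\alpha$ be its section corresponding to $1\in\Lambda$.

**Lemma 2.** *Let $c\in C$ and $a=\pi(c)$. Then*
$$\lambda_a(j(c))=q(a)^{-1}\alpha(c),\tag{4}$$
$$j^*v_a=z_{a^{-1}}\,\alpha\,\omega.\tag{5}$$

*Proof.* For $g=c$, the isomorphism (1) takes $\lambda_a$ to the section $x\mapsto\mu_c(-\Phi_cx)$, since both equal $1$ at $x=0$. Setting $x=c$ and using (2) gives (4).

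For (5), let $T=\mathcal F^{-1}(u_!\Lambda)\in\mathcal M_e$. Base change and the projection formula give
$$(-1)^*T=\mathrm{pr}_{1!}\,\mathcal E(x,y\chi)[2d],$$
where $\mathrm{pr}_1:X\to G$ is the projection. They also give
$$\mathcal F(T)_\chi=H^0_c\bigl(G,(-1)^*T\otimes\mathcal E(x,-\chi)\bigr)=V.$$
The equivariant structure on $(-1)^*T$ is the direct image of the one on $\mathcal E(x,y\chi)$ for the action
$$g\cdot(x,y)=(gxg^{-1},gy).$$
It respects the trivialization along $x=0$. We specialize $g$ in two ways.

First take $g\in C$, with image $b\in\Gamma$. Its action carries $\lambda_a$ to $\lambda_{ba}$ and fixes $\omega$. Hence $b\,v_a=v_{ba}$, and the coefficient of $v_1$ in $zv_a$ is $z_{a^{-1}}$.

Next take $g=x^{-1}$. This restriction of the equivariant structure is, by definition, $(-1)^*\theta_T$. By base change, it is induced by transport along $(x,y)\mapsto(x,x^{-1}y)$, which is pullback along
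$$\tau(x,y)=(x,xy).$$
Since $\tau$ does not move $x$, this description persists after tensoring with $\mathcal E(x,-\chi)$. So $z$ acts on $V$ as $\tau^*$, for the isomorphism $\tau^*W\cong W$ that is the identity along $x=0$.

Now $j=\tau\circ i$, where $i(x)=(x,1)$ parametrizes $X_1$. The induced isomorphism $j^*W\cong i^*W$ takes $\alpha$ to $\lambda_1$, since both equal $1$ at the origin. It therefore identifies $j^*v_a$ with $i^*(zv_a)=z_{a^{-1}}\lambda_1\omega$. This proves (5). ∎

## 4. A homotopy

Fix $c\in C$ and put
$$\delta(g)=gc-g.$$
We will compare $j(g)$ with
$$j(gc)=\bigl(g+\delta(g),\ \pi(g)\pi(c)\bigr).$$
If $\delta(g)$ depended only on $\pi(g)$, these two maps would differ by an automorphism of $X$ that is an additive translation on each fibre over $Y$. We arrange this up to homotopy by contracting the fibres of $\pi$.

**Lemma 3.** *There are a section $s$ of $\pi$ and a morphism $r:\mathbb A^1\times G\to G$ with*
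$$\pi r_t=\pi,\qquad r_0=s\pi,\qquad r_1=\mathrm{id},$$
*such that the following morphism is finite:*
$$F:\mathbb A^1\times G\to\mathbb A^1\times X,\qquad F(t,g)=\bigl(t,\ g+\delta(r_tg),\ \pi(g)\bigr).$$

*Proof.* We use two standard facts about a connected unipotent group [Sp, Chapter 14]: its homogeneous spaces are affine spaces, and its torsors over affine varieties are trivial.

Let $\mathfrak g=\mathfrak g_1\supset\dots\supset\mathfrak g_{n+1}=0$ be the lower central series. Put
$$H_i=(H\cap\mathfrak g_i)^\circ,\qquad A_i=H_i/H_{i+1}.$$
Trivializing the $A_i$-torsors $G/H_{i+1}\to G/H_i$ gives an isomorphism of schemes
$$G\cong Y\times A_1\times\dots\times A_n,$$
in which $G\to G/H_i$ is the projection to $Y\times A_1\times\dots\times A_{i-1}$. Identify each $A_i$ with an affine space, and let $r_t$ multiply all the coordinates of the $A_i$ by $t$. Let $s$ be the zero section. The three identities hold, and $r_t(gH_i)\subset r_t(g)H_i$ for every $i$.

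An element $h\in\mathfrak g_i$ is central modulo $\mathfrak g_{i+1}$. Modulo $\mathfrak g_{i+1}$ we thus have $gh\equiv g+h$ and $ghc\equiv gc+h$, so $\delta(gh)\equiv\delta(g)$. Hence $f_t(g)=g+\delta(r_tg)$ satisfies
$$f_t(gh)\equiv f_t(g)+h\pmod{\mathfrak g_{i+1}}\qquad\text{for }h\in H_i.\tag{6}$$
In particular, $F$ induces morphisms
$$F_i:\mathbb A^1\times G/H_i\to\mathbb A^1\times\mathfrak g/\mathfrak g_i\times Y.$$
Here $F_1$ is an isomorphism and $F_{n+1}=F$.

By (6), $F_{i+1}$ is a map of torsors over $F_i$, equivariant for the natural homomorphism $\nu_i:A_i\to\mathfrak g_i/\mathfrak g_{i+1}$. The kernel of $\nu_i$ lies in $\pi_0(H\cap\mathfrak g_{i+1})$, so $\nu_i$ is finite. After trivializing the source torsor, $F_{i+1}$ becomes $\mathrm{id}\times\nu_i$ followed by a base change of $F_i$. By induction, every $F_i$ is finite. ∎

## 5. Proof of the theorem

Keep $c$, $\delta$, $r$ and $s$ as in §4, and put $a=\pi(c)$. Define
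$$\rho(g)=gc,\qquad \sigma(x,y)=\bigl(x+\delta(s(y)),\ ya\bigr),\qquad J_t(g)=\bigl(g+\delta(r_tg),\ \pi(g)a\bigr).$$
Then $\sigma$ is an automorphism of $X$, and
$$J_0=\sigma\circ j,\qquad J_1=j\circ\rho.$$
By Lemma 3, the map $(t,g)\mapsto(t,J_t(g))$ is finite.

**Step 1: the local systems.** Recall that $K=j^*W$ is constant, where $K(g)=\mathcal E(g,g\chi-\chi)$. Since $gc\chi=g\chi$, multiplicativity gives isomorphisms of local systems in the variables $(x,g)$:
$$W\bigl(x+\delta(g),\pi(g)a\bigr)\cong W(x,\pi(g))\otimes K(gc)\otimes K(g)^{-1}\cong W(x,\pi(g)).\tag{7}$$

Substituting $g=s(y)$ in (7) gives $\sigma^*W\cong W$. Scale this isomorphism so that $\sigma^*\lambda_a=\lambda_1$. Since $\sigma$ maps each $X_b$ to $X_{ba}$ by an additive translation, we get
$$\sigma^*v_a=v_1.$$

Substituting $(g,r_tg)$ for $(x,g)$ in (7) shows that $J^*W$ is constant. The map $J$ sends the connected scheme $\mathbb A^1\times H$ into $X_a$. So $J^*W$ has a unique section $\beta$ that agrees with $J^*\lambda_a$ on $\mathbb A^1\times H$.

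**Step 2: the two ends of the homotopy.** By Lemma 1, there is a scalar $m$ such that
$$J_t^*v_a=m\,\beta_t\,\omega\qquad\text{for all }t.$$
Each section $\beta_t$ is determined by its value at $g=0$.

At $t=0$ this value is $(\sigma^*\lambda_a)(j(0))=\lambda_1(j(0))=\alpha(0)$, so $\beta_0=\alpha$. By (5),
$$J_0^*v_a=j^*v_1=z_1\,\alpha\,\omega.$$
Hence $m=z_1$.

At $t=1$ the value is $\lambda_a(j(c))=q(a)^{-1}\alpha(c)$ by (4), so $\beta_1=q(a)^{-1}\rho^*\alpha$. By (5) and $\rho^*\omega=\omega$,
$$J_1^*v_a=\rho^*j^*v_a=z_{a^{-1}}\,(\rho^*\alpha)\,\omega.$$
Hence $z_{a^{-1}}=m\,q(a)^{-1}$.

The element $c\in C$ was arbitrary, and $q(a^{-1})=q(-a)=q(a)$. We conclude that
$$z_a=z_1\,q(a)^{-1}\qquad\text{for all }a\in\Gamma.\tag{8}$$

**Step 3: normalization.** The object $e$ corresponds to the trivial representation, so $\theta_e$ is the scalar $\sum_az_a$. By definition, the twist acts as the identity on the stalk at $0\in G$. The stalk $e_0=R\Gamma_c(\Omega,\Lambda)[2d]$ is nonzero. Hence $\sum_az_a=1$.

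For every $b\in\Gamma$, (8) now gives
$$\sum_a z_a\,B(a,b)^{-1}=q(b)\sum_a z_1\,q(a+b)^{-1}=q(b)\sum_az_{a+b}=q(b).$$
By (3), $z=\widehat q$. Summing this identity over $b$ and using the nondegeneracy of $B$ gives $|\Gamma|\,z_1=\sum_bq(b)$. Together with (8), this is the explicit formula of the theorem. ∎
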